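\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{The size of Delaunay triangulations\\ of uniform samples of generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Delaunay triangulation of $N$ evenly spread points on a generic smooth hypersurface of $\R^d$. The known bound $O(N\log N)$ for $d=3$ is shown to be tight, to extend to $d=4$, and to fail by a power of $N$ for every $d\ge5$. The worst-case exponent is $\frac14(6d)^{1/3}+O(d^{1/4})$.
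\end{abstract}

\section{Introduction}

The Delaunay triangulation of $N$ points in $\R^d$ can have on the order of $N^{\lceil d/2\rceil}$ simplices. In surface reconstruction and medial axis approximation, the points are spread over a fixed hypersurface $M$, and the triangulations seen in practice are much smaller. The usual model for such data is the \emph{$(\eps,\kappa)$-sample}: a finite subset of $M$ that has at least one and at most $\kappa$ points in each closed $\eps$-ball centered on $M$. One fixes $M$ and $\kappa$ and lets $\eps\to0$.

In $\R^3$, three classes of surfaces have been analyzed in this model. On (i) polyhedral surfaces the size is $O(N)$ \citep{AB04}. On (ii) arbitrary smooth surfaces it is $O(N^{3/2})$, and the cylinder attains this order \citep{Erickson03,Erickson05}. On (iii) \emph{generic} smooth surfaces it is $O(N\log N)$, by a theorem of \citet*{ABL03}.

The corresponding question in higher dimensions, starting with hypersurfaces of $\R^4$, was raised by \citet{Amenta04}. For polyhedra it was answered by \citet*{AAD12}, whose bound is linear for polyhedral hypersurfaces in every dimension. To our knowledge, two problems have remained open in the smooth case. Is the logarithm in (iii) needed? And does a near-linear bound hold for generic smooth hypersurfaces of $\R^d$?

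\paragraph*{Generic hypersurfaces in all dimensions}
We answer both questions. A \emph{hypersurface} is a closed connected manifold of dimension $d-1$, smoothly embedded in $\R^d$. It is an \emph{ovaloid} if it is convex with positive principal curvatures. The words open, dense, and residual refer to the $C^\infty$ topology on embeddings. Samples are always in general position: no $d+2$ of their points lie on one sphere or hyperplane.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\kappa\ge13^d$. Consider the Delaunay triangulations of $(\eps,\kappa)$-samples of a fixed hypersurface of $\R^d$, and let $N$ be the number of sample points.
\begin{enumerate}
\item[(a)] Let $d\in\{3,4\}$. For an open dense set of hypersurfaces, the number of simplices is $O(N\log N)$. For an open dense set of ovaloids, there are samples with $\Omega(N\log N)$ simplices for every small $\eps$.
\item[(b)] Let $d\ge5$. Both statements in (a) remain true for the number of edges. However, for an open dense set of ovaloids and every small $\eps$, there are samples with
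\[
\Omega\Bigl(N^{1+\frac{\lceil d/2\rceil-2}{2(d-1)}}\Bigr)
\]
simplices.
\item[(c)] Let $e_d$ be the infimum of all $e$ such that the number of simplices is $O(N^e)$ for a residual set of hypersurfaces of $\R^d$. Then
\[
e_d=\tfrac14(6d)^{1/3}+O(d^{1/4})\qquad(d\to\infty).
\]
\end{enumerate}
\end{theorem}

We add some comments on the statement.

\begin{itemize}
\item Each lower bound holds on a nonempty open set of hypersurfaces, so no stronger genericity assumption can remove it. In particular, the bound of \citet{ABL03} is tight, and near-linear size is generic exactly when $d\le4$. The samples we construct are well separated: any two points are at least $\eps/6$ apart.

\item The lower bounds in (a) and (b) arise where the two contact points of a medial ball merge. Such points are also the source of the logarithm in the analysis of \citet{ABL03}. The growth in (c) comes from balls that osculate the hypersurface in about $(6d)^{1/3}$ directions at once, which can happen stably in $\R^d$.

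\item Skew rows of points and moment curves are classical sources of large Delaunay triangulations. \citet{Erickson03} placed skew rows and helices on special surfaces and completed them to uniform samples that avoid the thin caps cut off by the Delaunay balls. We use this idea. The new point is that generic hypersurfaces have room for many such configurations, after a suitable anisotropic rescaling.

\item For fixed $d\ge5$, our upper and lower bounds for $e_d$ do not match. We do not determine the exact value.
\end{itemize}

Theorem~\ref{thm:main} is derived in Section~\ref{sec:setup} from more explicit upper and lower bounds (Theorems~\ref{thm:upper} and~\ref{thm:lower}). These are proved in Section~\ref{sec:proof}.

\paragraph*{Other sampling models}
Instead of the worst uniform sample, one may study a random one. In $\R^3$ the expected size is linear on the boundary of a convex polytope \citep{GN03} and of order $N\log N$ on a cylinder \citep{DEG08}. For generic surfaces, see \citet{DD19}. One may also let the surface vary with $N$, in which case nearly quadratic size can be unavoidable in $\R^3$ \citep{Erickson03}. Here the hypersurface is fixed and the sample is chosen adversarially.

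\section{Empty spheres and their contact with a hypersurface}\label{sec:setup}

Throughout, $M\subset\R^d$ is a hypersurface, $d\ge3$, and $m=d-1$. We write $A\asymp B$ if $cB\le A\le CB$ with constants $c,C>0$. An $(\eps,\kappa)$-sample $P$ has $N\asymp\eps^{-m}$ points when $\eps$ is small.

\subsection{Sphere functions}

Let $\cF$ be the $(d+2)$-dimensional space of functions
\[
F(X)=A|X|^2+b\cdot X+c
\]
on $\R^d$, and let $\Lambda\subset\cF$ be the unit sphere for the Euclidean norm of the coefficients. A set $\sigma\subset P$ is a Delaunay simplex if and only if some $F\in\cF$ with $A>0$ vanishes on $\sigma$ and is positive on $P\setminus\sigma$.

The convex hull $\widehat P$ of the points $(p,|p|^2)$, $p\in P$, is a simplicial polytope in $\R^{d+1}$. Its proper faces correspond to the zero sets in $P$ of those $F\in\Lambda$ that are nonnegative on $P$. They include the Delaunay simplices \citep{ES86}. Our upper bounds count all faces of $\widehat P$.

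\subsection{Explicit upper and lower bounds}

\paragraph*{Bitangent spheres}
Let $\n$ be a unit normal field of $M$, with second fundamental form $\II$ and shape operator $S$. For distinct $p,q\in M$ put
\begin{equation}\label{eq:Fpq}
F_{p,q}(X)=\n(p)\cdot(X-p)-\omega\,|X-p|^2,\qquad
\omega=\frac{\n(p)\cdot(q-p)}{|q-p|^2}.
\end{equation}
The zero set of $F_{p,q}$ is the sphere or hyperplane that is tangent to $M$ at $p$ and passes through $q$. It is also tangent at $q$ exactly when
\[
\Psi(p,q):=\nabla_MF_{p,q}(q)\in T_qM
\]
vanishes, where $\nabla_M$ is the tangential gradient. The infinitesimal version of $\Psi$, defined for unit vectors $e\in T_pM$, is
\[
\Phi_0(p,e):=\Bigl(Se-\II(e,e)e,\ \tfrac16(\nabla_e\II)(e,e)\Bigr)\in e^\perp\oplus\R,
\]
where $e^\perp\subset T_pM$. Both $\Psi$ and $\Phi_0$ are sections of vector bundles of rank $m$.

\begin{definition}[regular hypersurface]
We call $M$ \emph{regular} if $\Phi_0$ is transverse to the zero section over the unit tangent bundle $UM$, and $\Psi$ is transverse to the zero section over the set of pairs of distinct points.
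\end{definition}

This definition does not involve individual principal directions, so points with multiple principal curvatures need no separate treatment.

\paragraph*{Degenerate contact}
The lower bounds require one empty ball that touches $M$ to fourth order in some directions.

\begin{definition}[quartic contact]
Let $1\le\rho\le m-1$. A point $p_0\in M$ is a \emph{quartic contact of corank $\rho$} if there is a function $F_0(X)=|X-X_0|^2-R^2$, $R>0$, that is positive on $M\setminus\{p_0\}$ and satisfies
\[
F_0|_M\asymp|x|^4+|y|^2
\]
in some smooth local coordinates $(x,y)\in\R^\rho\times\R^{m-\rho}$ centered at $p_0$. For $\rho=1$ we call $p_0$ a \emph{rim point}.
\end{definition}

Rim points are the contacts of type $A_3$. They correspond to the free boundary of the medial axis \citep[see, e.g.,][]{GK04}.

\paragraph*{Dimensional constants}
Let $r=r_d$ be the largest integer and $s=s_d$ the smallest positive integer such that
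\begin{equation}\label{eq:rs}
\binom{r+1}{2}+\binom{r+2}{3}=\frac{r(r+1)(r+5)}6\le d
\qquad\text{and}\qquad
\binom{s+4}{4}\ge2d+3 .
\end{equation}
Then $1\le r\le m-1$, $r=(6d)^{1/3}+O(1)$, and $s=O(d^{1/4})$.

\begin{theorem}[Upper bounds]\label{thm:upper}
\leavevmode
\begin{enumerate}
\item[(a)] Regular hypersurfaces form an open dense set. If $M$ is regular, then $\widehat P$ has $O(N\log N)$ edges for all $(\eps,\kappa)$-samples $P$ of $M$.
\item[(b)] For a residual set of hypersurfaces, $\widehat P$ has $O(N^{e})$ faces, where
\[
e=\frac{\lceil d/2\rceil(r+s)+4(d+1)}{2(d-1)} .
\]
\end{enumerate}
The implied constants depend only on $M$ and $\kappa$.
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
The ovaloids with a rim point are open and dense among ovaloids. The ovaloids with a quartic contact of corank $r$ contain a nonempty open set. Moreover, let $M$ be regular. Then for every small $\eps$ there is an $(\eps,13^d)$-sample of $M$ whose Delaunay triangulation has
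\begin{enumerate}
\item[(a)] $\Omega(N\log N)$ edges, if $M$ has a rim point;
\item[(b)] $\Omega(N^{1+(k-2)/(2m)})$ simplices, if $M$ has a rim point and $k=\lceil d/2\rceil\ge3$;
\item[(c)] $\Omega(N^{\rho k/(2m)})$ simplices, if $M$ has a quartic contact of corank $\rho$ and $k=\lfloor(m-\rho-1)/2\rfloor\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Dehn--Sommerville equations \citep[Section~8.3]{Ziegler95}, every face number of a simplicial polytope of dimension four or five is a fixed affine function of its numbers of vertices and edges. Thus (a) and (b) follow from Theorem~\ref{thm:upper}(a), and from Theorem~\ref{thm:lower}(a) and (b) applied to regular ovaloids with a rim point.

The space of embeddings is a Baire space. Hence every residual set contains a regular hypersurface with a quartic contact of corank $r$. For large $d$, Theorems~\ref{thm:lower}(c) and~\ref{thm:upper}(b) therefore give
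\[
\frac{r(d-r-3)}{4(d-1)}\le e_d\le\frac{\lceil d/2\rceil(r+s)+4(d+1)}{2(d-1)} .
\]
The left side is $r/4+O(1)$ and the right side is $(r+s)/4+O(1)$. This proves (c).
\end{proof}

\section{Proof of the upper and lower bounds}\label{sec:proof}

We first show that the endpoints of an edge nearly satisfy the bitangency equation, which lets us count edges by a volume estimate (Section~\ref{sec:edges}). We then bound the number of sample points close to one empty sphere, which controls the higher faces (Section~\ref{sec:caps}). For the lower bounds, we establish the existence and persistence of quartic contacts (Section~\ref{sec:contacts}) and place clusters of points near them (Section~\ref{sec:clusters}).

\paragraph*{Conventions}
The parameter $\eps$ is small. Positive constants $c,C$ may depend on $M$ and $\kappa$ and may change from line to line. Intrinsic and Euclidean distances on $M$ are comparable, and the restrictions to $M$ of the functions in $\Lambda$ are uniformly bounded in every $C^j$ norm. We write $\varphi[t_0,\dots,t_j]$ for divided differences, with repeated nodes allowed. They are averages of $\varphi^{(j)}/j!$ and depend smoothly on the nodes.

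If $F\in\Lambda$ is nonnegative on an $(\eps,\kappa)$-sample, then
\begin{equation}\label{eq:depth}
F\ge-C\eps^2\ \text{ on }M,\qquad
|\nabla_MF|\le C\eps\ \text{ at the zeros of $F$ in $M$}.
\end{equation}
For the first inequality, note that $\nabla_MF$ vanishes at the minimum of $F|_M$, and that there is a sample point within distance $\eps$ of it. The second follows from the first by moving a distance $\eps$ against the gradient.

\subsection{Counting edges}\label{sec:edges}

\begin{proposition}\label{prop:edges}
Regular hypersurfaces form an open dense set. If $M$ is regular, then $\widehat P$ has at most $C\eps^{-m}\log(1/\eps)$ edges.
\end{proposition}

We begin by relating $\Psi$ to $\Phi_0$. Let $\gamma(t)=\exp_p(te)$ and $q=\gamma(h)$, with $h$ small. Transport $\Psi(p,q)$ back to $p$ along $\gamma$, and split it into components $\Psi^\perp\in e^\perp$ and $\Psi^\parallel\in\R$. Define
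\[
\Phi(p,e,h)=\bigl(h^{-1}\Psi^\perp,\ h^{-2}\Psi^\parallel\bigr).
\]
The function $F_{p,q}\circ\gamma$ has a double zero at $0$ and a zero at $h$. Therefore
\begin{equation}\label{eq:par}
h^{-2}\Psi^\parallel=(F_{p,q}\circ\gamma)[0,0,h,h].
\end{equation}

\begin{lemma}\label{lem:regular}
The section $\Phi$ extends smoothly to $h=0$, where it equals $\Phi_0$. Regularity is an open and dense condition.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\n(p)\cdot(\gamma(t)-p)&=\tfrac12\II(e,e)t^2+\tfrac16(\nabla_e\II)(e,e)t^3+O(t^4),\\
|\gamma(t)-p|^2&=t^2+O(t^4).
\end{align*}
So $\omega$ in \eqref{eq:Fpq} extends smoothly to $h=0$, with value $\II(e,e)/2$. The gradient of $F_{p,q}|_M$ vanishes at $p$, and its Hessian there is $S-2\omega\,\mathrm{Id}$. This gives the first component of the extension, and \eqref{eq:par} gives the second.

If $\Phi_0$ is transverse to zero, then so is $\Phi(\cdot,\cdot,h)$ for all $h$ in some interval $[0,h_0]$, also for nearby hypersurfaces. This implies the transversality of $\Psi$ at pairs of distance at most $h_0$. The pairs of distance at least $h_0$ form a compact set. Hence regularity is open.

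For density, replace the embedding $\iota$ by $\iota+\vartheta\circ\iota$, where $\vartheta$ is a small polynomial map $\R^d\to\R^d$ of degree at most three. These variations realize arbitrary $3$-jets at one point and arbitrary $1$-jets at two points. Variations with vanishing $1$-jet at $p$ change $\II(p)$ arbitrarily. Those with vanishing $2$-jet fix $\II(p)$ and change $(\nabla_e\II)(e,e)$ arbitrarily. So $\Phi_0$ is transverse to zero when $\vartheta$ is included among the variables.

Variations with vanishing $1$-jet at $p$ and vanishing value at $q$ fix $F_{p,q}$ and tilt $T_qM$ arbitrarily. The full gradient of $F_{p,q}$ at $q$ is a unit vector, so $\Psi$ is also transverse to zero as a function of $(\vartheta,p,q)$. By Sard's theorem, almost every small $\vartheta$ gives a regular hypersurface.
\end{proof}

The second component of $\Phi$ is divided by an extra power of $h$. The next lemma recovers this power.

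\begin{lemma}\label{lem:1d}
Let $\varphi\in C^4(\R)$ satisfy $|\varphi^{(4)}|\le C$, $\varphi\ge-C\eps^2$, and $\varphi(0)=\varphi(h)=0$ for some $h>0$. Then $|\varphi[0,0,h,h]|\le C'\eps/h$, where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
Put $u(t)=t(t-h)$ and $D=\varphi[0,0,h,h]$. Hermite interpolation gives $\varphi=u\lambda+O(u^2)$, where $\lambda$ is an affine function of slope $D$. Thus
\begin{equation}\label{eq:ulambda}
u\lambda\ge-C(\eps^2+u^2).
\end{equation}

Suppose that $h^2\ge8\eps$. On $[-h/4,h/4]$ the function $u$ takes both values $\pm\eps$. By \eqref{eq:ulambda}, we have $\lambda\ge-C\eps$ at one point of this interval and $\lambda\le C\eps$ at another. So $|\lambda|\le C\eps$ somewhere on it. The same holds on $[3h/4,5h/4]$, and hence $|D|\le C\eps/h$.

Suppose that $h^2<8\eps$, and put $T=8\eps/h>h$. At $t=h/2$ we have $u=-h^2/4$, so \eqref{eq:ulambda} gives $\lambda(h/2)\le CT^2$. At $t=h/2\pm T$ we have $u\asymp T^2$. Since $\eps\le T^2$, it follows that $\lambda(h/2)\pm DT\ge-CT^2$. Therefore $|D|\le CT$.
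\end{proof}

\begin{lemma}\label{lem:almost}
There is a constant $C_0$ with the following property. If $p,q$ span an edge of $\widehat P$ and have intrinsic distance $h\ge C_0\eps$, then $|\Psi(p,q)|\le C\eps$. If in addition $h\le h_0$ and $q=\exp_p(he)$, then $|\Phi(p,e,h)|\le C\eps/h$.
\end{lemma}

\begin{proof}
Choose $F\in\Lambda$ that is nonnegative on $P$ and vanishes at $p$ and $q$. Put $v=\nabla_MF(p)$ and $\nu=\n(p)\cdot\nabla F(p)$. An element of $\cF$ is determined by its $1$-jet at $p$ and its value at $q$. Hence
\[
F=\nu F_{p,q}+E,\qquad E(X)=v\cdot(X-p)-\frac{v\cdot(q-p)}{|q-p|^2}\,|X-p|^2 .
\]
By \eqref{eq:depth}, $|v|\le C\eps$. So the coefficients of $E$ are $O(\eps/h)$, and $|\nabla E(q)|\le C\eps$. The coefficients of $F_{p,q}$ are bounded and $F\in\Lambda$, which gives $|\nu|\ge c$ when $C_0$ is large. Now \eqref{eq:depth} at $q$ yields $|\Psi|\le C\eps$. This also bounds the first component of $\Phi$.

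For the second component, use \eqref{eq:par}. The third divided difference of $F\circ\gamma$ is $O(\eps/h)$ by Lemma~\ref{lem:1d}. That of $E\circ\gamma$ is $O(\eps/h)$ by the bound on the coefficients of $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
It remains to count edges. Transversality and compactness give
\[
\operatorname{vol}\{(p,e)\in UM:|\Phi(p,e,h)|\le\tau\}\le C\tau^m
\qquad(0\le h\le h_0,\ \tau>0).
\]
The same estimate holds for $\Psi$ on the set of pairs at distance at least $h_0/8$. To an edge $pq$ assign the product of the intrinsic $\eps$-balls about $p$ and $q$. These subsets of $M\times M$ have volume at least $c\eps^{2m}$, and no point lies in more than $\kappa^2$ of them.

Consider the edges of intrinsic length in $[H,2H]$, where $C_0\eps\le H\le h_0/4$ and $C_0\ge4$. On each assigned set, the polar coordinates $(p,e,h)$ vary by $O(\eps/H)$, and $H/2\le h\le3H$. Since $\Phi$ is smooth, Lemma~\ref{lem:almost} gives $|\Phi|\le C\eps/H$ there. The Jacobian of polar coordinates is $O(H^{m-1})$. So the union of the assigned sets has volume at most
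\[
C\,H\cdot H^{m-1}(\eps/H)^m=C\eps^m .
\]
Hence there are at most $C\eps^{-m}$ such edges.

The same argument with $\Psi$ gives at most $C\eps^{-m}$ edges of length at least $h_0/4$. The sampling condition gives the same bound for the edges shorter than $C_0\eps$. Summing over $O(\log(1/\eps))$ dyadic values of $H$ completes the proof.
\end{proof}

\subsection{Covering the cap of an almost empty sphere}\label{sec:caps}

\begin{proposition}\label{prop:caps}
For a residual set of hypersurfaces $M$, the following holds for all small $\tau>0$. If $F\in\Lambda$ and $F\ge-\tau$ on $M$, then $\{p\in M:F(p)\le\tau\}$ can be covered by $C\tau^{-(r+s)/4}$ balls of radius $\tau^{1/2}$.
\end{proposition}

We will see that this set has dimension at most $s$ at scales above $\tau^{1/4}$, and at most $r$ between $\tau^{1/4}$ and $\tau^{1/2}$. We use three facts about semialgebraic sets.
\begin{itemize}
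\item A semialgebraic set is a finite union of smooth submanifolds. Its dimension does not increase under closure or under semialgebraic maps. If its dimension is at least $j$, then its projection to some $j$ coordinates has an interior point.
\item A semialgebraic map has a semialgebraic section over its image. For this and the previous item, see \citet{vdD98}.
\item If the zero set of a real polynomial on $\R^m$ has dimension at most $j$, then its intersection with the unit ball can be covered by $C\mu^{-j}$ balls of radius $\mu$ for all $\mu\in(0,1)$. Here $C$ depends only on $m$ and the degree \citep[Chapter~5]{YC04}.
\end{itemize}

Let $\cQ$ be the space of polynomials of degree at most four on $\R^m$, with the Euclidean norm of the coefficients. Put $K=2d+3$. A tuple $(u_1,\dots,u_K)$ of points in the closed unit ball is called \emph{free} if evaluation at these points maps $\cQ$ onto $\R^K$.

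\begin{lemma}\label{lem:exceptional}
There is a countable family of semialgebraic sets $\cT\subset\cQ$, each of codimension at least $2d+1$, with the following property. Let $Q_j\to Q$ in $\cQ$, $0<h_j\le1$, and $0<\delta_j\to0$, and let the tuples $(u^j_1,\dots,u^j_K)$ converge to a free tuple. If
\[
Q_j\ge-\delta_jh_j^4\ \text{ on }B(0,2h_j),\qquad
Q_j(h_ju^j_i)\le\delta_jh_j^4\quad(1\le i\le K),
\]
then $Q$ belongs to one of the sets $\cT$.
\end{lemma}

\begin{proof}
Fix a free tuple $u$, and choose a $K$-dimensional subspace $W\subset\cQ$ on which evaluation at $u$ is bijective. There are open balls $B_i\subset B(0,2)$ about the points $u_i$ such that
\[
\|Q\|\le C_u\max_i|Q(u_i')|\qquad\text{for all }Q\in W,\ u_i'\in B_i .
\]
Let $E$ be the semialgebraic set of all $Q\in\cQ$ that are at least $-1$ on $B(0,2)$ and take a value at most $1$ in each $B_i$. Let $Q,Q'\in E$. On each $B_i$, the difference $Q-Q'$ takes a value at most $2$ and a value at least $-2$, and hence a value in $[-2,2]$. So the fibers of the projection $E\to\cQ/W$ have diameter at most $2C_u$.

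Let $E_0$ be the image of a semialgebraic section of this projection. It has codimension at least $K$, and every element of $E$ is within $2C_u$ of $E_0$. Put $(D_hQ)(x)=h^4Q(x/h)$ and
\[
\cT_u=\overline{\{\delta D_hQ:\ Q\in E_0,\ \delta>0,\ 0<h\le1\}} .
\]
This set has codimension at least $K-2=2d+1$.

Countably many of the products $B_1\times\dots\times B_K$ cover all free tuples. We take the corresponding sets $\cT_u$. For a sequence as in the statement, choose a product that contains the limiting tuple. Then $Q_j\in\delta_jD_{h_j}E$ for large $j$. Since $D_h$ does not increase norms when $h\le1$, the distance from $Q_j$ to $\cT_u$ is at most $2C_u\delta_j$. Thus $Q\in\cT_u$.
\end{proof}

We add further sets to this family. For $r<\rho\le m$, consider the polynomials without constant and linear terms whose quadratic part has corank $\rho$ and whose cubic part vanishes on the kernel of the quadratic part. They form a semialgebraic set of codimension
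\[
1+m+\binom{\rho+1}2+\binom{\rho+2}3>2d,
\]
by \eqref{eq:rs}. We call a polynomial \emph{exceptional} if it lies in a set of the enlarged family. Fix a countable atlas on the manifold underlying $M$.

\begin{lemma}\label{lem:avoid}
For a residual set of embeddings $\iota$, the following holds in every chart. If $F\in\Lambda$ and $\nabla F(\iota(x))\ne0$, then the Taylor polynomial of degree four of $F\circ\iota$ at $x$ is not exceptional.
\end{lemma}

\begin{proof}
Perturb $\iota$ by polynomial maps $\vartheta$ as in Lemma~\ref{lem:regular}, now of degree at most four. Where $\nabla F\neq0$, the Taylor polynomial is a submersive function of $\vartheta$. The pair $(F,x)$ has $(d+1)+m=2d$ parameters. So the triples $(\vartheta,F,x)$ that give exceptional polynomials lie in countably many manifolds of dimension smaller than that of the space of $\vartheta$. Almost every $\vartheta$ therefore gives an embedding with the required property.

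The embeddings without this property form a countable union of closed sets. To see this, restrict $x$ to a compact subset of a chart, restrict the Taylor polynomial to a compact subset of one exceptional set, and require $|\nabla F(\iota(x))|\ge1/j$. Hence the complement is a dense $G_\delta$.
\end{proof}

\begin{lemma}[large scales]\label{lem:large}
Let $M$ be as in Lemma~\ref{lem:avoid}. Let $\cV\subset\Lambda$ be compact, and let $V$ be a compact subset of a chart such that $\nabla F\ne0$ on $V$ for all $F\in\cV$. If $\tau$ is small, $F\in\cV$, and $F\ge-\tau$ on $M$, then $Z=\{x\in V:F(x)\le\tau\}$ can be covered by $C\tau^{-s/4}$ balls of radius $C\tau^{1/4}$.
\end{lemma}

\begin{proof}
We claim that there is $C_*=C_*(d)\ge2$ with the following property. For each $\mu\in(0,1)$ there are $h_1,\delta_1>0$ such that, whenever $x\in Z$, $h\le h_1$, and $\tau\le\delta_1h^4$, the set $Z\cap\overline B(x,h)$ can be covered by at most $C_*\mu^{1-s}$ balls of radius $\mu h$ centered in $Z$.

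Suppose that this fails for some $\mu$. Then it fails along a sequence $(F_j,x_j,h_j,\tau_j)$ with $h_j\to0$ and $\tau_j/h_j^4\to0$. We may assume that $(F_j,x_j)$ converges in $\cV\times V$, and that the compact sets
\[
Y_j=h_j^{-1}(Z_j-x_j)\cap\overline B(0,1)
\]
converge in Hausdorff distance to a set $Y$. Let $Q_j$ be the Taylor polynomial of $F_j|_M$ at $x_j$. The remainder on $B(0,2h_j)$ is $O(h_j^5)$. If $Y$ contained a free tuple, Lemma~\ref{lem:exceptional} would apply with $\delta_j=\tau_j/h_j^4+Ch_j$. The limit of the $Q_j$ would then be exceptional, contrary to Lemma~\ref{lem:avoid}.

So the restrictions of $\cQ$ to $Y$ form a space of dimension less than $K$. The same is true of the common zero set $Y'$ of all polynomials in $\cQ$ that vanish on $Y$. If $Y'$ had dimension at least $s$, then the polynomials in some $s$ of the coordinates would restrict injectively to $Y'$. This is impossible, since $\binom{s+4}4\ge K$. Hence $\dim Y'\le s-1$.

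Taking a sum of squares, we see that $Y'$ is the zero set of one polynomial of degree at most eight. Thus $Y$ can be covered by $C_*\mu^{1-s}$ balls of radius $\mu/4$, where $C_*$ depends only on $d$. For large $j$, the concentric balls of radius $\mu/2$ cover $Y_j$. Moving their centers into $Y_j$ and doubling their radii gives a contradiction. This proves the claim.

Now take $\mu=1/C_*$, so that $C_*\mu^{1-s}=\mu^{-s}$. Cover $Z$ by a bounded number of balls of radius $h_1$ centered in $Z$. Apply the claim repeatedly, until the radius $h$ first satisfies $\delta_1h^4<\tau$. At that point $h\asymp\tau^{1/4}$, and the number of balls is at most $C(h_1/h)^s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:caps}]
Let $M$ be as in Lemma~\ref{lem:avoid}. The pairs $(F_0,p_0)\in\Lambda\times M$ with $F_0\ge0$ on $M$ and $F_0(p_0)=0$ form a compact set. For small $\tau$, any given neighborhood of this set contains all $(F,p)$ with $F\ge-\tau$ on $M$ and $F(p)\le\tau$. It therefore suffices to cover $Z=\{p\in V:F(p)\le\tau\}$ for $F\in\cV$, where $\cV\times V$ is a small compact neighborhood of one pair $(F_0,p_0)$.

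Let $\rho$ be the corank of the Hessian of $F_0|_M$ at $p_0$. After a linear change of the chart, we have coordinates $(x,y)\in\R^\rho\times\R^{m-\rho}$ in which $\partial_y^2F\ge c$ near $p_0$ for all $F\in\cV$. The minimum over $y$ is attained at a point $y=\eta_F(x)$, and the maps $\eta_F$ are uniformly Lipschitz. Since $F\ge-\tau+c|y-\eta_F(x)|^2$, we obtain
\begin{equation}\label{eq:graph}
|y-\eta_F(x)|\le C\tau^{1/2}\qquad\text{on }Z .
\end{equation}

If $\nabla F_0(p_0)=0$, then $F_0$ is a positive multiple of $|X-p_0|^2$. In this case $\rho=0$, and \eqref{eq:graph} already suffices. Otherwise Lemma~\ref{lem:avoid} applies. Since $p_0$ is a minimum, the cubic Taylor term vanishes on the kernel of the Hessian, and so $\rho\le r$. By \eqref{eq:graph}, the part of $Z$ in each ball of Lemma~\ref{lem:large} can be covered by $C\tau^{-r/4}$ balls of radius $\tau^{1/2}$.
\end{proof}

\subsection{Existence and persistence of quartic contacts}\label{sec:contacts}

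\begin{proposition}\label{prop:contacts}
The ovaloids with a rim point are open and dense among ovaloids. The ovaloids with a quartic contact of corank $r$ contain a nonempty open set.
\end{proposition}

\paragraph*{The reduced function}
Let $p_0$ be a quartic contact of corank $\rho$. Choose Cartesian coordinates $(x,y,z)\in\R^\rho\times\R^{m-\rho}\times\R$ centered at $p_0$, such that
\[
F_0=|x|^2+|y|^2+z^2-2Rz
\]
and the $x$-space is the kernel of the Hessian of $F_0|_M$. Near $p_0$, the hypersurface is a graph $z=\zeta(x,y)$ with $\nabla\zeta(0)=0$.

For a small affine function $\ell$ on $\R^d$, let $f_\ell(x,y)$ be the restriction of $F_0+\ell$ to this graph. Its minimum over $y$ is attained at a point $\eta(x,\ell)$ that depends smoothly on $(x,\ell)$. Let $g(x,\ell)$ be the minimum value and $\Gamma(x,\ell)\in M$ the corresponding point. Then
\begin{equation}\label{eq:split}
f_\ell=g+(y-\eta)^TH\,(y-\eta),
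\end{equation}
where $H(x,y,\ell)$ is smooth and positive definite.

The definition of a quartic contact gives $g(x,0)\asymp|x|^4$. So $g(x,0)=g_4(x)+O(|x|^5)$ with a positive definite quartic form $g_4$. Moreover,
\begin{equation}\label{eq:valley}
\eta(x,0)=O(|x|^2),\qquad z(\Gamma(x,0))=\frac{|x|^2}{2R}+O(|x|^4).
\end{equation}
The derivative of $g$ with respect to $\ell$ in a direction $\ell'$ is $\ell'\circ\Gamma$.

\begin{lemma}\label{lem:stable}
Suppose that the $3$-jets at $0$ of the functions $\ell'\circ\Gamma(\cdot,0)$, with $\ell'$ affine, together with the partial derivatives of $g_4$, span all polynomials of degree at most three in $x$. Then every hypersurface near $M$ has a quartic contact of corank $\rho$.
\end{lemma}

\begin{proof}
The hypothesis says that the map sending $(x_0,\ell)$ to the $3$-jet of $g(\cdot,\ell)$ at $x_0$ is a submersion at its zero $(0,0)$. For a nearby hypersurface, define $g$ and $\eta$ in the same coordinates. The corresponding map has a zero $(x_0,\ell)$ near $(0,0)$, and the quartic term of $g$ there is close to $g_4$. By \eqref{eq:split},
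\[
f_\ell\asymp|x-x_0|^4+|y-\eta(x,\ell)|^2
\]
on a neighborhood that does not depend on the perturbation. Outside this neighborhood, $F_0+\ell$ is positive on the hypersurface by compactness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contacts}]
At a rim point, the jets of $1,x,z$ and the derivative of $g_4$ are nonzero multiples of $1,x,x^2,x^3$, by \eqref{eq:valley}. So having a rim point is an open condition.

Let $M$ be an ovaloid, and let the largest principal curvature attain its maximum $1/R$ at $p_0$. By Blaschke's rolling theorem \citep[see][]{BS89}, the ball of radius $R$ tangent to $M$ at $p_0$ from the inside is enclosed by $M$. Its function $F_0$ is nonnegative on $M$ and has a degenerate Hessian at $p_0$. Choose local coordinates $(x,y)\in\R\times\R^{m-1}$ whose $x$-axis lies in the kernel. Taylor's formula and nonnegativity give $0\le F_0\le C(x^4+|y|^2)$.

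Let $\psi$ be a smooth function on $M$ that equals $x^4+|y|^2$ near $p_0$ and is positive away from $p_0$. Move the points of $M$ radially away from the center of the ball, so that $F_0$ increases by $t\psi$. For small $t>0$, this gives a nearby ovaloid with a rim point.

For the last assertion, work with $x\in\R^r$. By \eqref{eq:rs}, the space spanned by the quadratic and cubic monomials in $x$ has dimension at most $d=(1+r)+(m-r)$. The $1+r$ polynomials $|x|^2$ and $x_i|x|^2$ are independent. So we can choose $m-r$ polynomials in this space that, together with these, span it. Let them be the components of a map $\eta_0$. Let $\chi(z)$ be smooth, zero for $z\le1/2$, and positive otherwise. For small $t>0$, the equation
\[
|x|^2+|y|^2+z^2-2z=t\bigl(|x|^4+|y-\eta_0(x)|^2+\chi(z)\bigr)
\]
defines an ovaloid near the unit sphere centered at $(0,0,1)$. The origin is a quartic contact of corank $r$, with $\eta(\cdot,0)=\eta_0$ and $g_4=t|x|^4$. The hypothesis of Lemma~\ref{lem:stable} holds by \eqref{eq:valley} and the choice of $\eta_0$.
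\end{proof}

\subsection{Clusters near a quartic contact}\label{sec:clusters}

We now construct the points that produce many simplices. The next definition records what is needed to extend them to a sample.

\begin{definition}[seed]
An \emph{$\eps$-seed} consists of a finite set $P_0\subset M$ with pairwise distances at least $\eps$, a family of subsets $\sigma\subset P_0$, and functions $F_\sigma\in\cF$ with $A>0$, such that:
\begin{enumerate}
\item[(i)] $F_\sigma$ vanishes on $\sigma$ and is positive on $P_0\setminus\sigma$;
\item[(ii)] functions in $\cF$ take arbitrary values on each $\sigma$;
\item[(iii)] every point of $U=\bigcup_\sigma\{p\in M:F_\sigma(p)\le0\}$ is within distance $\eps$ of a point of $M\setminus U$.
\end{enumerate}
The \emph{size} of the seed is the number of subsets $\sigma$.
\end{definition}

Condition (ii) always holds for pairs. It follows from (i) when $\sigma$ ranges over all $k$-element subsets of a set with more than $k$ points. Indeed, replacing $p\in\sigma$ by another point gives a function that vanishes on $\sigma\setminus\{p\}$ and is positive at $p$. All our seeds are made of families of these two kinds.

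\begin{proposition}\label{prop:seeds}
Under the hypotheses of Theorem~\ref{thm:lower}(a), (b), and (c), respectively, there are $\eps$-seeds of size at least
\[
c\,\eps^{-m}\log(1/\eps),\qquad c\,\eps^{-(m-1)-k/2},\qquad c\,\eps^{-\rho k/2}.
\]
\end{proposition}

For (a) and (b) we need a normal form for the bitangent balls near a rim point. We use the coordinates of Section~\ref{sec:contacts}. Write $g_4=ax^4$, and rotate the $y$-axes so that $H_0:=H(0,0,0)=\operatorname{diag}(b_1,\dots,b_{m-1})$. The numbers $a$ and $b_j$ are positive.

\begin{lemma}\label{lem:normal}
There are smooth maps $\ell(\gamma,h)$ and $\xi(\gamma,h)$, defined for small $(\gamma,h)\in\R^{m-1}\times\R$, even in $h$ and zero at the origin, with the following properties. Put
\[
t=x-\xi,\qquad u=t^2-h^2,\qquad v=y-\eta(x,\ell).
\]
Then
\begin{equation}\label{eq:normal}
f_\ell=G\,u^2+v^THv,
\end{equation}
where $G$ is smooth in $(x,\gamma,h)$ and equals $a$ at the origin. There are also affine functions $L_0,\dots,L_{m-1}$ on $\R^d$, depending smoothly on $(\gamma,h)$, such that on $M$ near $p_0$,
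\begin{equation}\label{eq:L}
(L_0,\dots,L_{m-1})^T=J\,(u,v_1,\dots,v_{m-1})^T .
\end{equation}
Here the matrix $J$ is smooth in $(x,y,\gamma,h)$ and equals the identity at the origin.
\end{lemma}

\begin{proof}
Write $\ell=\alpha_0+\alpha_1x+\alpha_2z+\gamma\cdot y$. We require that the four successive divided differences of $g(\cdot,\ell)$ at the nodes $\xi-h,\xi+h,\xi-h,\xi+h$ vanish. By \eqref{eq:valley}, the Jacobian of this system with respect to $(\alpha_0,\alpha_1,\alpha_2,\xi)$ at the origin is $\operatorname{diag}(1,1,1/(2R),4a)$. The implicit function theorem gives $\ell$ and $\xi$. The equations say that $g$ is divisible by $u^2$, so the solution is even in $h$ by uniqueness. Now \eqref{eq:normal} follows from \eqref{eq:split}, with $G$ the next divided difference of $g$.

In the same way, there are unique functions $L_0\in\operatorname{span}(1,x,z)$ and $L_j\in y_j+\operatorname{span}(1,x,z)$ whose successive divided differences along $\Gamma(\cdot,\ell)$ at $\xi-h,\xi+h,\xi$ are $(0,0,1)$ and $(0,0,0)$, respectively. Along $\Gamma$ they are smooth multiples of $u$, and the factors at the origin are $1$ and $0$. Since $\nabla\zeta(0)=0$, the $y$-derivatives of their restrictions to $M$ at the origin are those of $0$ and $y_j$. Expanding in $v$ gives \eqref{eq:L}.
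\end{proof}

Put $w=|u|+|v|$. Fix a small neighborhood $V$ of $p_0$ in $M$, and then restrict $(\gamma,h)$ to a small neighborhood of the origin. We may assume that on $V$ we have $f_\ell\asymp w^2$ and $|\nabla\zeta|\le1$, and that $w$ is $2$-Lipschitz in $(x,y)$. We may also assume that $F_0+\ell\ge c$ on $M\setminus V$. The sets
\[
\Omega(\gamma,h)=\{p\in V:w\le3\eps\}
\]
shrink to $p_0$ as $(\gamma,h,\eps)\to0$.

\begin{lemma}\label{lem:disjoint}
There is a constant $C_1\ge1$ such that, for small parameters, $\Omega(\gamma,h)$ and $\Omega(\gamma',h')$ are disjoint whenever $|\gamma-\gamma'|+|h^2-h'^2|\ge C_1\eps$.
\end{lemma}

\begin{proof}
Consider a common point, and let $\Delta$ denote the difference between the values of a quantity for the two parameter pairs. A smooth even function of $h$ is Lipschitz in $h^2$. Differentiating $\partial_yf_\ell=0$ shows that the $\gamma$-derivative of $\eta(x,\ell(\gamma,h))$ at the origin is $-(2H_0)^{-1}$. Hence
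\begin{align*}
\Delta u&=-\Delta(h^2)+o(1)\bigl(|\Delta\gamma|+|\Delta(h^2)|\bigr),\\
\Delta v&=(2H_0)^{-1}\Delta\gamma+o(1)|\Delta\gamma|+O\bigl(|\Delta(h^2)|\bigr),
\end{align*}
where $o(1)\to0$ with the parameters and $\eps$. It follows that $|\Delta\gamma|+|\Delta(h^2)|\le C(|\Delta u|+|\Delta v|)\le 6C\eps$.
\end{proof}

\begin{lemma}\label{lem:confine}
For every $C_2$ there is $C_3$ with the following property. Let $h\ge0$, let $\delta>0$ be small, and let
\begin{equation}\label{eq:perturbed}
F=F_0+\ell+\delta^2\Bigl(\beta+\beta'\frac{t}{\max(h,\sqrt\delta)}\Bigr)+\delta\sum_{j=0}^{m-1}\beta_jL_j,
\end{equation}
where $|\beta|,|\beta'|,|\beta_j|\le C_2$. Then $F>0$ on $M$ outside $\{p\in V:w\le C_3\delta\}$.
\end{lemma}

\begin{proof}
On $V$ we have $|L_j|\le Cw$ and $|t|\le h+\sqrt w$. Therefore $F\ge cw^2-C(\delta^2+\delta w)$. On $M\setminus V$ we have $F\ge c-C\delta$.
\end{proof}

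\begin{proof}[Proof of Proposition~\ref{prop:seeds}]
In cases (a) and (b), we construct one cluster of points for each $(\gamma,h)$ in a suitable set, with $(\gamma,h^2)$ on the grid $C_1\eps\,\mathbb Z^m$. The functions $F_\sigma$ will have the form \eqref{eq:perturbed}, with a bound $C_2$ that depends only on $d$, $a$, and the $b_j$. We take $\delta=\theta\eps$, where $\theta$ is a small constant with $C_3\theta\le1/8$.

By Lemma~\ref{lem:confine}, a cluster and all its sets $\{F_\sigma\le0\}$ then lie in $\{w\le\eps/8\}$. The $\eps$-neighborhood of this set in $M$ lies in $\Omega(\gamma,h)$. By Lemma~\ref{lem:disjoint}, different clusters are at least $\eps$ apart, and each $F_\sigma$ is positive on all other clusters. If we start in $\{w\le\eps/8\}$ and increase $y_1$ by $\eps/2$, we move by at most $\eps$ and reach a point with $3\eps/8\le w\le5\eps/8$. This point is not in $U$, which proves (iii). It remains to check separation and condition (i) within each cluster, and to count.

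\medskip\noindent\emph{(a) Two skew rows.}
Let $h^2=iC_1\eps$ with an integer $i\ge1$, so that $\delta/h^2\le\theta$. Define two curves on $M$, parameterized by $T\in[-1,1]$:
\[
\begin{array}{lll}
\text{first row:}& t=+\sqrt{h^2+\delta T},& v=(\delta T,0,\dots,0),\\[2pt]
\text{second row:}& t=-\sqrt{h^2+\delta T},& v=0 .
\end{array}
\]
On both rows $u=\delta T$. By \eqref{eq:normal} and \eqref{eq:L}, we have the following limits in $C^2[-1,1]$ as $(\gamma,h,\delta/h^2)\to0$:
\[
\begin{array}{l|cccc|c}
&1&t/h&L_0/\delta&L_1/\delta&f_\ell/\delta^2\\\hline
\text{first row}&1&1&T&T&(a+b_1)T^2\\
\text{second row}&1&-1&T&0&aT^2
\end{array}
\]
The first four columns form a basis of the space of pairs of affine functions of $T$.

Choose one point on each row. Ask that a function \eqref{eq:perturbed}, with $\beta_j=0$ for $j\ge2$, vanish at both points together with its derivative along the rows. If $(\gamma,h,\theta)$ is small, this is a uniformly invertible linear system for $(\beta,\beta',\beta_0,\beta_1)$, and its solution is bounded. The second derivative of $F/\delta^2$ along each row is then at least $a$. So $F$ is positive at all other points of both rows.

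The $x$-coordinate varies by at least $\delta/h$ along each row. We can thus place at least $\theta/h$ points on each row, with $x$-spacing $\eps$. The rows are at least $h\ge\eps$ apart. The cluster contributes at least $\theta^2/h^2$ pairs. There are at least $c\eps^{-(m-1)}$ admissible values of $\gamma$, and $i$ may range up to $c/\eps$. The size of the seed is therefore at least
\[
c\,\eps^{-(m-1)}\sum_{1\le i\le c/\eps}\frac{\theta^2}{iC_1\eps}\ \ge\ c\,\eps^{-m}\log(1/\eps).
\]

\medskip\noindent\emph{(b) A moment curve.}
Let $h=0$ and $k=\lceil d/2\rceil\ge3$, so that $2k-3\le m-1$. For $T\in[-1,1]$, consider the curve
\[
t=\sqrt\delta\,T,\qquad v_j=\delta T^{j+2}\quad(1\le j\le2k-3),\qquad v_j=0\quad(j>2k-3).
\]
As $(\gamma,\delta)\to0$, the functions $1,\ t/\sqrt\delta,\ L_0/\delta,\dots,L_{2k-3}/\delta$ along this curve converge in $C^{2k}$ to $1,T,\dots,T^{2k-1}$. The function $f_\ell/\delta^2$ converges to
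\[
\psi(T)=aT^4+\sum_{j=1}^{2k-3}b_jT^{2j+4}.
\]
All powers in $\psi$ are even and have positive coefficients, and $T^{2k}$ occurs for $j=k-2$. Hence $\psi^{(2k)}\ge(2k)!\,b_{k-2}>0$.

Given distinct $T_1,\dots,T_k\in[-1,1]$, we ask that a function \eqref{eq:perturbed}, with $\beta_j=0$ for $j>2k-3$, have a double zero at each $T_i$. Equivalently, its $2k$ successive divided differences at $T_1,T_1,\dots,T_k,T_k$ must vanish. For the limiting monomials, this linear system is unitriangular with bounded entries. So for small $(\gamma,\delta)$ it has a solution that is bounded independently of the nodes. The $2k$-th derivative of $F$ along the curve is then positive, and
\[
F(T)=F[T_1,T_1,\dots,T_k,T_k,T]\,\prod_{i=1}^k(T-T_i)^2
\]
is positive away from the nodes.

The curve carries at least $\sqrt\delta/\eps\asymp\eps^{-1/2}$ points with $x$-spacing $\eps$. We take all their $k$-element subsets. Summing over at least $c\eps^{-(m-1)}$ values of $\gamma$ gives the stated size.

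\medskip\noindent\emph{(c) A cospherical cluster.}
Here one cluster suffices. By \eqref{eq:split} and \eqref{eq:valley}, we have $f_0\asymp|x|^4+|y|^2$ in the Cartesian coordinates of Section~\ref{sec:contacts}. Put $n=m-\rho$ and $\delta=\theta\eps$. Choose $\theta$ so small that $|y|\le\eps/8$ on $M\cap\{F_0\le2\delta^2\}$.

For a small constant $c_0$, let $x_i$ run through the points of $\eps\mathbb Z^\rho$ with $|x_i|^2\le c_0\delta$. There are at least $c\eps^{-\rho/2}$ of them. Assign to them distinct numbers $T_i\in[0,1]$. Let $p_i\in M$ have coordinates
\[
x=x_i,\qquad y_j=c_0\delta T_i^j\quad(1\le j\le n-1),
\]
with $y_n>0$ chosen so that $F_0(p_i)=\delta^2$. This is possible by the intermediate value theorem, because $f_0<\delta^2$ at $y_n=0$ when $c_0$ is small. The points $p_i$ are at least $\eps$ apart.

Let $\sigma$ consist of $k$ of these points. Since $2k\le n-1$, there is an affine function $\lambda_\sigma$ of $y$ such that
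\[
\lambda_\sigma(p_i)=\prod_{p_j\in\sigma}(T_i-T_j)^2\qquad\text{for all }i .
\]
Put $F_\sigma=F_0-\delta^2+\mu\lambda_\sigma$, where $\mu>0$ is so small that $|\mu\lambda_\sigma|\le\delta^2$ on $M$. Then (i) holds. Moreover $U\subset\{F_0\le2\delta^2\}$, so increasing $y_1$ by $\eps/2$ again proves (iii). The seed has size at least $c\eps^{-\rho k/2}$.
\end{proof}

\subsection{Assembling the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Part (a) is Proposition~\ref{prop:edges}. For (b), let $M$ be as in Proposition~\ref{prop:caps}. Each facet of $\widehat P$ is the zero set of a function $F\in\Lambda$ that is nonnegative on $P$. Divide $\Lambda$ into $C\eps^{-2(d+1)}$ pieces of diameter at most $\eps^2$, and group the facets according to the piece that contains their function.

Fix the function $F$ of one facet in a group. All vertices of all facets in this group satisfy $F\le C\eps^2$. By \eqref{eq:depth}, we may apply Proposition~\ref{prop:caps} with $\tau=C\eps^2$. The number of these vertices is therefore at most $n=C\eps^{-(r+s)/2}$. The facets in the group are faces of the convex hull of these vertices in $\R^{d+1}$. By the upper bound theorem \citep{McMullen70}, a polytope in $\R^{d+1}$ with at most $n$ vertices has $O(n^{\lceil d/2\rceil})$ faces. Thus $\widehat P$ has at most
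\[
C\eps^{-2(d+1)-\lceil d/2\rceil(r+s)/2}
\]
facets. Each facet is a simplex, and $N\asymp\eps^{-(d-1)}$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The assertions about ovaloids are Proposition~\ref{prop:contacts}. Let $M$ be regular, and take a seed from Proposition~\ref{prop:seeds}. Add points of $M\setminus U$ to $P_0$ for as long as all pairwise distances remain at least $\eps$. Every point of $M\setminus U$ is then within $\eps$ of the resulting set $P$. By (iii), every point of $M$ is within $2\eps$ of $P$. Each $F_\sigma$ vanishes on $\sigma$ and is positive on $P\setminus\sigma$.

If the points are moved by a sufficiently small amount, then by (ii) each $F_\sigma$ can be adjusted to keep these properties and $A>0$. A regular hypersurface contains no open piece of a sphere or hyperplane, since $\Phi_0$ would vanish identically over it. So we can move the points along $M$, one at a time and as little as we wish, until $P$ is in general position.

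The pairwise distances are now at least $\eps/2$, and every point of $M$ is within $3\eps$ of $P$. Comparing volumes shows that a ball of radius $3\eps$ contains at most $13^d$ points of $P$. Hence $P$ is a $(3\eps,13^d)$-sample in which every $\sigma$ is a Delaunay simplex. Since $N\asymp\eps^{-m}$, the three sizes in Proposition~\ref{prop:seeds} give (a), (b), and (c), after replacing $\eps$ by $\eps/3$.
\end{proof}

\end{document}
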